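\documentclass[prd,amsmath,amssymb]{revtex4}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Na}{N_\text{amp}}
\newcommand{\ps}{\,\text{s}^{-1}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{A Compensated Spin Precession Experiment for Axion Dark Matter\\ below the Magnetization Noise Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose a solid-state magnetic resonance search for axion dark matter that evades the spin-projection noise limit set by the relaxation time $T_2$. The signal is detected outside the resonance line. We prove that the spin noise of a dipolar crystal vanishes there at full polarization, and that it falls faster than any power of the detuning at partial polarization. A second crystal, with its spins and polar axis both reversed, cancels the loading of the pickup circuit and adds to the signal. The scan rate then grows with the circuit quality factor as $Q^{3/2}$. For a Lorentzian line it saturates with a quantum-limited amplifier and grows only as $Q^{1/2}$ with a noiseless one. At 10 MHz and $Q=10^6$ ($2\times10^7$), a fully polarized sample with a millisecond-scale line scans at least 8 (800) times faster than a sample with $T_2=1$ s read out at the quantum limit. With the higher $Q$ and the nuclear parameters of the CASPEr proposal, the projected reach for the QCD axion extends from about $10^{-9}$ eV to $10^{-7}$ eV. No dynamic decoupling or squeezing is used.
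\end{abstract}

\maketitle

\section{Introduction}

The QCD axion solves the strong CP problem and may be the dark matter. If it is, its coupling to gluons gives nucleons an electric dipole moment (EDM) that oscillates at $\omega_a=m_ac^2/\hbar$. The amplitude, $d_n\approx9\times10^{-35}\,e\cdot$cm, does not depend on the axion mass \cite{GR}.

The Cosmic Axion Spin Precession Experiment (CASPEr) looks for the resonant tilt that this EDM produces in polarized nuclei inside a polar crystal \cite{CASPEr}. Its Phase 2 design assumes full polarization and a relaxation time raised from $T_2=1$ ms to 1 s by dynamic decoupling. That design reaches the QCD axion for $m_a\lesssim10^{-9}$ eV, which remains the target of the program \cite{Review}. Prototype searches have been made near 164 neV and 20 neV \cite{Aybas,Winter}.

The ultimate limit was identified in \cite{CASPEr} as the magnetization (spin-projection) noise of the sample. Later work added circuit back-action \cite{Limits}, the statistics of the axion field \cite{Dror}, and the scan strategy \cite{Scan}. These analyses build on the Bloch equations, in which signal and spin noise have the same frequency dependence, so that their ratio is fixed by $T_2$. Spin squeezing of about 7 dB has been proposed to widen the useful band \cite{Boyers}. Much stronger squeezing has been proposed for $^3$He \cite{Galanis}, but it relies on coherence times far longer than those of the solids needed for the EDM coupling.

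Two ideas from other fields suggest a way forward. First, a collective spin mode that lies outside a non-Lorentzian line stops dephasing. This is known as cavity protection \cite{Protect}. Related gains are known for non-Markovian noise and for ferromagnets \cite{NonMarkov}. The closest axion application is \cite{Dong}, which protects $^{129}$Xe spins from a model Ohmic bath by a bound state. Second, an inverted spin ensemble acts as an oscillator of negative mass and can cancel back-action \cite{Negative}, as demonstrated in optical magnetometry \cite{Wasilewski}. Parametrically pumped modes play a similar role in broadband cavity haloscopes \cite{PT}.

Here we combine these ideas for the EDM coupling and obtain two new results. One is an explicit bound on the wings of the resonance line of interacting nuclear dipoles, valid for any polarization and sample size. Earlier bounds of this kind require summable interactions \cite{Tails}, which excludes $1/r^3$ in three dimensions. The other is a lower bound on the scan rate of a two-crystal detector, including circuit and amplifier noise. We compare it with upper bounds on the conventional experiment, so the improvement does not depend on how well the latter is optimized.

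\section{Experimental Concept}

Two polar crystals contain a total of $N$ spin-1/2 nuclei, in fractions $w_+$ and $w_-=1-w_+$. Each sits in its own shielded pickup coil. The coils are connected in series with a capacitor, and the resulting resonator is read out by a linear amplifier. Both crystals have Larmor frequency $\omega_0$. The first has polarization $p$ along the bias field, and its effective electric field $\vec E^*$ is parallel to the field of its coil. In the second, the polarization and $\vec E^*$ are both reversed. A differential pair of samples was suggested in \cite{CASPEr} to reject magnetic noise. Here the pair serves to cancel the spin susceptibility.

We use angular frequencies and write $x=\omega-\omega_0$. Each crystal has a normalized lineshape $\rho_\pm$ and a response
\begin{equation}
G_\pm(x)=\int\frac{\rho_\pm(y)\,dy}{x-y+i0}.
\end{equation}
The signal power is proportional to $|G|^2$ and the spin noise to $\pi\rho$. For a Lorentzian line, $\pi\rho/|G|^2=1/T_2$ at every detuning. In a rigid lattice the signal still falls as $1/x^2$, but the noise falls much faster.

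To state how fast, let $\gamma$ be the gyromagnetic ratio, $\ell$ the smallest distance between nuclei, and $b_0=\mu_0\hbar\gamma^2/4\pi\ell^3$. Let $M_2$ be the Van Vleck second moment, maximized over sites, and $h$ the largest static offset of any nucleus from $\omega_0$. Define
\begin{equation}
\label{eq:rk}
r_k=(2k+1)\sqrt{(k+1)(1-p^2)M_2},\qquad
\Lambda_0=h+4b_0,\qquad
\Lambda_k=(2k+1)(h+10b_0)+2r_{k-1}\quad(k\ge1).
\end{equation}
We prove in the Supplemental Materials that, for every integer $m\ge1$ and every $W>\Lambda_{m-1}$,
\begin{equation}
\label{eq:tail}
\int_{|y|\ge W}\rho_\pm(y)\,dy\;\le\;\zeta\equiv\prod_{k=0}^{m-1}\left(\frac{r_k}{W-\Lambda_k}\right)^2 .
\end{equation}
At $p=1$ there is no spin noise beyond $\Lambda_0$. For $p<1$, the choice $W=\Lambda_{m-1}+2r_{m-1}$ gives $\zeta\le4^{-m}$, so the weight in the wings falls at least exponentially in $W^{2/3}$. We therefore search at a detuning $\Delta>W$.

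The signal is weak there, so the circuit must have low loss. Such a circuit couples strongly to the spins, with a collective rate $g$ given by
\begin{equation}
g^2=\tfrac18\,q\,\mu_0\hbar\gamma^2n\,\omega_0,
\end{equation}
where $n$ is the spin density and $q$ the filling factor. With one crystal, the dispersion of the spins would narrow the usable band by a factor of order $g^2/\Delta^2$. The second crystal removes this effect. The circuit amplitude $\alpha$ obeys
\begin{align}
\label{eq:circuit}
D(x)\,\alpha&=p\sqrt N\,g\,\bar G(x)\,f+\text{noise},\\
\bar G&=w_+G_++w_-G_-,\qquad
D=x-x_c+\tfrac{i}{2}\kappa-pg^2\,(w_+G_+-w_-G_-).\nonumber
\end{align}
Here $x_c$ is the detuning of the empty circuit, $\kappa=\omega_0/Q$ is its loss rate, and $f$ is the axion drive. The two responses add in the signal and subtract in $D$.

The dipolar interaction affects the normal and inverted lines differently, so we do not assume that the lineshapes match. Instead we center both lines on $\omega_0$ and choose $w_\pm$ and $x_c$ so that
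\begin{equation}
\label{eq:tune}
\text{Re}\,D(\Delta)=0,\qquad \text{Re}\,D'(\Delta)=0 .
\end{equation}
For $p<1$ these conditions are imposed on the parts of the lines with $|y|<W$. They can be met whenever $p(1-\zeta)g^2\ge\Delta^2$.

A run begins by polarizing both crystals and inverting one of them. A feedback loop on the circuit keeps the inverted crystal from acting as a maser, and we show that it leaves the signal-to-noise ratio unchanged. The tuning is checked with a weak test tone. The power spectrum is then recorded in a window $|x-\Delta|\le\delta$, and the bias fields and capacitor are stepped together to scan the axion mass.

\section{Sensitivity}

We express the total noise, referred to the axion drive, as an equivalent relaxation rate:
\begin{equation}
\label{eq:Gamma}
\Gamma(x)=\frac{\pi g^2\bar\rho+\kappa\,(n_T+\frac12)+\Na\left(\kappa_m/4+|D|^2/\kappa_m\right)}{g^2\,|\bar G|^2}.
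\end{equation}
The three terms come from the spins, the circuit and the amplifier. Here $\bar\rho=w_+\rho_++w_-\rho_-$, $n_T$ is the thermal occupation of the circuit, and $\kappa_m$ is the adjustable amplifier coupling. The amplifier noise number $\Na$ equals 1 at the quantum limit. The usual magnetization noise limit is $\Gamma=1/T_2$.

If one $e$-fold in mass is scanned in a time $t_\text{tot}$, the signal-to-noise ratio is
\begin{equation}
\label{eq:snr}
\text{SNR}^2=\frac{t_\text{tot}\,\tau_a}{\omega_a}\left(\frac{p^2N\Omega^2}{4}\right)^2\FF,\qquad
\FF\equiv\int\frac{dx}{\Gamma(x)^2}.
\end{equation}
Here $\tau_a$ is the axion coherence time and $\Omega=d_n\epsilon_SE^*/\hbar$ is the Rabi frequency, with $\epsilon_S$ the Schiff suppression factor. The figure of merit $\FF$ has units of time. The scan rate is proportional to $\FF$, and the smallest detectable coupling to $\FF^{-1/4}$.

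A conventional experiment ($w_-=0$) with a Lorentzian line obeys, for any tuning and amplifier coupling,
\begin{align}
\label{eq:limA}
\FF&\le\frac{2\pi T_2}{p(1+p)}&&(\Na\ge1),\\
\label{eq:limB}
\FF&\le\frac\pi2\,\frac{g\,T_2^{3/2}}{\sqrt{\kappa\,(n_T+\frac12)}}&&(\text{even for }\Na=0).
\end{align}
The first bound is the magnetization noise limit of \cite{CASPEr,Limits,Dror} in the form of a scan rate. The second corresponds to recording the open-circuit voltage of the coil with no added noise. We attribute the loss to the coil and sample, so this bound also covers linear receivers that apply squeezing or back-action evasion through the coil terminals.

Our main result is a lower bound for the compensated experiment. Let each line have rms width at most $\sigma$, take any $\delta<\Delta-W$, and define
\begin{equation}
\label{eq:beta}
\NN=\kappa\left(n_T+\frac{1+\Na}{2}\right),\qquad
\beta=\frac1{\Delta-\delta}\left[1+\frac{p\,g^2\sigma^2}{W(\Delta-W)^2(\Delta-W-\delta)}\right].
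\end{equation}
At $p=1$, with the tuning \eqref{eq:tune} and a suitable $\kappa_m$,
\begin{equation}
\label{eq:main}
\FF\;\ge\;\frac{2\delta\,g^4}{(\Delta+\delta)^4\left(\NN+\Na\beta\delta^2/\sqrt5\right)^2}.
\end{equation}
No relaxation time appears. For a narrow window the best choice is $\delta^2=\sqrt5\,\NN/(3\Na\beta)$, and the right side becomes $0.97\,g^4\Delta^{-4}(\Na\beta)^{-1/2}\NN^{-3/2}$. This grows as $Q^{3/2}$, whereas Eq.~\eqref{eq:limB} grows as $Q^{1/2}$ and Eq.~\eqref{eq:limA} is constant.

For estimates we take the Phase 2 nuclear parameters of \cite{CASPEr}: $^{207}$Pb with $\gamma=5.75\times10^7\ps\,\text{T}^{-1}$, $n=10^{22}\,\text{cm}^{-3}$, $p=1$ and $\epsilon_SE^*=3\times10^6$ V/cm. The QCD axion then gives $\Omega=4.1\times10^{-13}\ps$. We use one liter of material, $q=1/2$, $t_\text{tot}=10^8$ s, a circuit at 10 mK, and $\Na=1$.

We model the lattice as simple cubic, so that $b_0=348\ps$ and $M_2\le9.2\times10^5\,\text{s}^{-2}$ \cite{VanVleck}. We allow $h=1100\ps$ and $\sigma=1000\ps$, a line about as wide as one with $T_2=1$ ms. We may then take $W=2500\ps$, and we set $\Delta=2W$. We consider two circuits. The value $Q=10^6$ is below the best lumped-element result quoted in \cite{Galanis}, and $Q=2\times10^7$ is the design goal of \cite{GUT}.

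\begin{table}
\renewcommand{\arraystretch}{1.15}
\begin{center}
\begin{tabular}{|l|l|c|c|c|c|}
\hline
\multicolumn{2}{|l|}{Frequency $\omega_a/2\pi$ (MHz)}&0.3&3&10&30\\
\multicolumn{2}{|l|}{Mass (neV)}&1.2&12&41&124\\
\hline
$Q=10^6$&$\delta$ (s$^{-1}$)&400&200&120&70\\
&Compensated, $\FF\ge$&0.10&4.2&27&139\\
&Noiseless amplifier, $T_2=1$ ms, $\FF\le$&0.032&0.10&0.18&0.32\\
&Noiseless amplifier, $T_2=16.7$ ms, $\FF\le$&2.2&6.8&13&22\\
&Compensated reach $\le$&1.5&1.9&2.1&2.4\\
\hline
$Q=2\times10^7$&$\delta$ (s$^{-1}$)&130&45&25&15\\
&Compensated, $\FF\ge$&12&440&2700&13000\\
&Noiseless amplifier, $T_2=1$ ms, $\FF\le$&0.14&0.45&0.81&1.4\\
&Noiseless amplifier, $T_2=16.7$ ms, $\FF\le$&9.6&31&55&96\\
&Compensated reach $\le$&0.44&0.57&0.66&0.77\\
\hline
Any $Q$&Quantum-limited amplifier, $T_2=1$ s, $\FF\le$&$\pi$&$\pi$&$\pi$&$\pi$\\
&Corresponding reach $\ge$&0.61&1.9&3.5&6.1\\
\hline
\end{tabular}
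\caption{\label{tab} Figures of merit in seconds, from Eqs.~\eqref{eq:limA}, \eqref{eq:limB} and \eqref{eq:main}, all at $p=1$. The reach is the EDM that gives $\text{SNR}=3$, in units of the QCD axion value. The time 16.7 ms is the coherence time of the CASPEr material PMN-PT \cite{Limits}. We ignore its much larger inhomogeneous broadening, which favors the conventional experiment.}
\end{center}
\end{table}

Table~\ref{tab} gives the results. At 10 MHz the two circuits exceed the $T_2=1$ ms limit \eqref{eq:limA} by factors of at least $8\times10^3$ and $8\times10^5$ in scan rate. They exceed the noiseless-amplifier limit for that line by factors of about 150 and 3300. They exceed the limit \eqref{eq:limA} for a decoupled sample with $T_2=1$ s by factors of at least 8 and 800.

By the criterion of the table, that decoupled sample cannot reach the QCD axion above 3.3 neV with a quantum-limited amplifier. The compensated experiment with $Q=2\times10^7$ reaches it up to at least 124 neV, corresponding to an axion decay constant $f_a\approx5\times10^{13}$ GeV. Our benchmarks do not exceed Eq.~\eqref{eq:limB} with $T_2=1$ s. Reaching that bound would require a noiseless receiver, together with decoupling pulses that do not disturb a high-$Q$ circuit at 10 mK.

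The absolute reach depends on the material. For PMN-PT the effective field is 340 kV/cm \cite{Aybas}, which is 8.8 times smaller than the value above. Such a field multiplies every reach in the table by 8.8 and leaves all comparisons unchanged. Reaching the QCD axion up to 124 neV would then take about 45 liters.

The gain survives at partial polarization, although what we can prove is weaker. Equation~\eqref{eq:general} below extends Eq.~\eqref{eq:main} to any $p$. At 10 MHz and $Q=2\times10^7$ it gives $\FF\ge18$ s for $p=0.99$ and $\FF\ge5$ s for $p=0.9$. Even after the factor $p^4$ in Eq.~\eqref{eq:snr}, both exceed the limit \eqref{eq:limA} for a fully polarized sample with $T_2=1$ s.

\section{Noise Sources}

The largest remaining noise is the Johnson noise of the circuit. It sets a floor $\Gamma_c\approx\NN\Delta^2/g^2$, which at 10 MHz is $2\ps$ for $Q=10^6$ and $0.1\ps$ for $Q=2\times10^7$. All other noise must be kept below this level.

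Our derivations assume a rigid lattice with secular spin interactions, a uniform coil field, linear response, and crystals that interact only through the circuit. Real samples also have spin-lattice relaxation and rare defects, which restore weak Lorentzian wings. A Lorentzian component of half-width $\Gamma_L$ adds about $\Gamma_L$ to Eq.~\eqref{eq:Gamma}. The relevant property of a material is therefore its absorption at the detuning $\Delta$, which can be measured beforehand. The Appendix gives order-of-magnitude estimates of this and other technical requirements.

\section{Conclusions}

The magnetization noise limit of solid-state axion searches follows from the Lorentzian lineshape and can be evaded. A dipolar crystal responds to the axion at frequencies where it has almost no fluctuations. An inverted partner crystal makes those frequencies usable over a band much wider than $\Gamma_c$. The sensitivity is then set by the loss and temperature of the circuit.

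These results are projections within the stated model. Like earlier ones, they require polarizations that have not been achieved in large polar crystals. They also require a very pure crystal and a resonator that keeps its $Q$ in the bias field, and we have not identified a material known to meet every condition. If these conditions are met, the gluon coupling of the QCD axion can be tested over two more decades in mass than in the Phase 2 design.

\appendix
\section{Supplemental Materials}

\subsection{Choice of sample material}

This subsection and the next contain estimates. None of them is used in the proofs.

The sample should be a stoichiometric, single-domain polar crystal whose heavy nuclei occupy equivalent sites. PbTiO$_3$ enriched in $^{207}$Pb is an example. The other nuclei should have zero spin, or fields slow enough to count as part of $h$. PMN-PT is unsuitable because its chemical shifts are spread over 2000 ppm \cite{Limits}. Our value of $h$ is 17 ppm at 10 MHz and 6 ppm at 30 MHz. It includes the static dipolar field, which favors ellipsoidal samples. Any indirect spin coupling must be added to the dipolar one, as the proof below allows.

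Paramagnetic impurities of density $n_e$ give $\Gamma_L\sim\mu_0\hbar\gamma\gamma_en_e/4\pi$, where $\gamma_e$ is the electron gyromagnetic ratio. This is about $0.1\ps$ at $n_e=10^{15}\,\text{cm}^{-3}$. Centers used to polarize the nuclei should therefore be transient. Dielectric loss in a crystal of radius $R$ limits $Q$ to roughly $8c^2/(\epsilon''\omega_0^2R^2)$, where $\epsilon''$ is the imaginary part of the relative permittivity. For $R\approx4$ cm at 10 MHz, $Q=2\times10^7$ requires $\epsilon''\lesssim5\times10^{-3}$.

\subsection{Experimental noise sources}

Static errors in $D(\Delta)$ are absorbed into $x_c$, but drifts between calibrations must stay below $\NN$. A relative shift $\Delta\omega$ of the two Larmor frequencies changes $D$ by about $g^2\Delta\omega/2\Delta^2$. We thus need $\Delta\omega\lesssim2\Gamma_c$, a differential field stability of $6\times10^{-8}$ or $3\times10^{-9}$ for our two circuits at 10 MHz. Likewise, the weights $w_\pm$ must be stable to $\Gamma_c/2\Delta$, which is $2\times10^{-4}$ or $10^{-5}$. They can be trimmed by moving a crystal within its coil. We have neglected the time spent on calibration and repolarization.

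Stray radio-frequency fields couple directly to the coils and must be shielded to below the Johnson noise. Winding the two coils as a gradiometer helps, and it also supplies the reversal of $\vec E^*$ relative to the coil field.

\subsection{Magnetization Noise}

We prove Eq.~\eqref{eq:tail}. Take the secular Hamiltonian and the state
\begin{equation}
\frac H\hbar=-\sum_j\omega_jI^z_j+\sum_{i<j}\Big[A_{ij}I^z_iI^z_j+\tfrac12B_{ij}X_{ij}\Big],\qquad
X_{ij}=I^+_iI^-_j+I^-_iI^+_j,\qquad
\varrho=\bigotimes_j\left(\tfrac12+pI^z_j\right).
\end{equation}
The matrices $A$ and $B$ are real and symmetric, with zero diagonal. For dipoles $A=b$ and $B=-b/2$, where $b_{ij}=\mu_0\hbar\gamma^2(1-3\cos^2\theta_{ij})/4\pi r_{ij}^3$. The state is stationary because $H$ conserves $\sum_jI^z_j$. Define
\begin{equation}
h_j=\omega_j-\omega_0-\frac p2\sum_iA_{ij},\qquad h=\max_j|h_j|,\qquad
M_2=\frac14\max_i\sum_j\left(|A_{ij}|+|B_{ij}|\right)^2 .
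\end{equation}
Flipping every spin maps the inverted crystal to a normal one with couplings $(-A,-B)$ and the overall sign of $H$ reversed. This reverses the sign of the response. The norm bounds below do not depend on the sign of $(A,B)$, so it suffices to treat the normal crystal, with $h$ taken to bound the offsets in both.

\emph{The lineshape.} Regard operators as vectors with inner product $\text{tr}\,Y^\dagger Y'$. The map $LY=[H,Y]/\hbar-\omega_0Y$ is self-adjoint. Put $p=\cos2\vartheta$ and $s=\sin2\vartheta=\sqrt{1-p^2}$. On each site use the orthonormal basis
\begin{equation}
e_0=\cos\vartheta\,|{\up}\rangle\langle{\up}|+\sin\vartheta\,|{\dn}\rangle\langle{\dn}|,\quad
e_z=-\sin\vartheta\,|{\up}\rangle\langle{\up}|+\cos\vartheta\,|{\dn}\rangle\langle{\dn}|,\quad
e_-=|{\dn}\rangle\langle{\up}|,\quad e_+=|{\up}\rangle\langle{\dn}|.
\end{equation}
Then $\varrho^{1/2}=\bigotimes e_0$. Let $S^\pm=\sum_jI_j^\pm$, and let $\Psi$ be the unit vector along $S^-\varrho^{1/2}$. The lineshape $\rho$ is the spectral distribution of $L$ in $\Psi$. For a crystal of $N'$ spins,
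\begin{equation}
\label{eq:corr}
\langle S^+(t)S^-\rangle=\frac{1+p}2\,N'\!\int\rho(y)\,e^{-i(\omega_0+y)t}dy,\qquad
\langle S^-S^+(t)\rangle=\frac{1-p}{1+p}\,\langle S^+(t)S^-\rangle .
\end{equation}
The second relation follows from $(1+p)\varrho S^-=(1-p)S^-\varrho$. The difference of the two correlators gives the response $pN'G$. Their mean gives the noise spectrum $\pi N'\rho$.

\emph{Levels.} On the span of $e_0$ and $e_z$ define $ZY=\frac12\{I^z,Y\}$, so that
\begin{equation}
\label{eq:Z}
Ze_0=\tfrac12(p\,e_0-s\,e_z),\qquad Ze_z=-\tfrac12(s\,e_0+p\,e_z).
\end{equation}
For $Y$ in this span, direct multiplication on a pair of sites gives
\begin{align}
\label{eq:rules1}
[I^zI^z,\,e_\pm\otimes Y]&=\pm\,e_\pm\otimes ZY,&
[X,\,e_\pm\otimes Y]&=\mp2\,ZY\otimes e_\pm,\\
\label{eq:rules2}
[X,\,e_0\otimes e_z]&=e_-\otimes e_+-e_+\otimes e_-,&
[X,\,e_-\otimes e_+]&=e_0\otimes e_z-e_z\otimes e_0 .
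\end{align}
Apart from these and their images under exchange of the sites, all pair commutators vanish.

Let $\nu_\pm$ and $\nu_z$ count the factors $e_\pm$ and $e_z$ in a basis vector. The difference $\nu_--\nu_+$ is conserved, and we work in the sector where it equals 1. Call $k=\nu_++\nu_z$ the level, so that $\Psi$ has level 0. A vector of level $k$ has at most $2k+1$ factors $e_\pm$. Only the terms proportional to $s$ in Eq.~\eqref{eq:Z} change the level, and they change it by one.

\emph{Terms that raise the level.} Such a move acts on a site $i$ carrying $e_\pm$ and a site $j$ carrying $e_0$. It either turns $j$ into $e_z$, with amplitude of modulus $s|A_{ij}|/2$, or moves $e_\pm$ to $j$ and leaves $e_z$ at $i$, with modulus $s|B_{ij}|/2$. Let $a$ denote the relevant $|A_{ij}|$ or $|B_{ij}|$, and let $C=|A_{ij}|+|B_{ij}|$. For unit vectors $\phi$ of level $k$ and $\chi$ of level $k+1$, the Cauchy--Schwarz inequality over moves gives
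\begin{equation}
|(\chi,L\phi)|^2\le\frac{s^2}4
\Big(\sum_\text{moves}aC\,|\phi_\text{initial}|^2\Big)
\Big(\sum_\text{moves}\frac aC\,|\chi_\text{final}|^2\Big).
\end{equation}
For a fixed initial basis vector, $\sum aC\le(2k+1)\,4M_2$. For a fixed final one, each pairing of an $e_\pm$ site with an $e_z$ site contributes at most 1 to $\sum a/C$, and there are at most $(2k+1)(k+1)$ pairings. The raising block therefore has norm at most $r_k$.

\emph{Terms that keep the level.} Write $I^z_j=\frac12-\hat n_j$. Apart from a constant and the term $-\frac12\sum_{ij}A_{ij}\hat n_j$, the spin-spin part of $H/\hbar$ is
\begin{equation}
V=\tfrac12\sum_{ij}A_{ij}\hat n_i\hat n_j+\tfrac12\sum_{ij}B_{ij}I^-_iI^+_j .
\end{equation}
A positive semidefinite matrix $P$ satisfies $\sum_{ij}P_{ij}O_i^\dagger O_j\ge0$ for any operators $O_i$. Also $\hat n_i^2=I_i^-I_i^+=\hat n_i$. Hence each of the two sums lies between $\sum_i\hat n_i$ times the lowest and the highest eigenvalue of its matrix. On states with $n'$ flipped spins it follows that $\|V\|\le Jn'$, with a constant $J\le(\|A\|+\|B\|)/2$.

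At $p=1$, a basis vector of level $k$ is an outer product of a ket with $k+1$ flipped spins and a bra with $k$. The matrix $L_V$ of $[V,\cdot\,]$ on that level thus has norm at most $(2k+1)J$. Split it as $L_V=L'+L''$, where $L''$ comes from Eq.~\eqref{eq:rules2}. The unitary $U=(-1)^{\nu_z}$ commutes with $L'$ and anticommutes with $L''$.

For general $p$, the level-keeping terms of Eq.~\eqref{eq:rules1} are multiplied by $p$, while Eq.~\eqref{eq:rules2} is unchanged. The level-keeping part of $L$ is therefore a diagonal term, equal to $\mp h_j$ for each factor $e_\pm$ at site $j$, plus
\begin{equation}
pL'+L''=\frac{1+p}2\,L_V-\frac{1-p}2\,UL_VU .
\end{equation}
Its norm is at most $(2k+1)(h+J)$. On level 0 it is the matrix $\text{diag}(h_j)+pB/2$, of norm at most $h+\|B\|/2$.

\emph{Dipolar constants.} We use Onsager's smearing argument \cite{Onsager}. Surround site $i$ by a ball of diameter $\ell$, uniformly magnetized along $z$ with total moment $v_i$. The balls do not overlap, so they interact as point dipoles. Including their self-energy, the magnetostatic energy is
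\begin{equation}
\frac{\mu_0}2\int|\vec H|^2=\frac1{2\hbar\gamma^2}\Big(\sum_{ij}b_{ij}v_iv_j+8b_0\sum_iv_i^2\Big).
\end{equation}
Since $-\vec H$ is the longitudinal part of $\vec M$, this lies between 0 and $\frac{\mu_0}2\int|\vec M|^2=24b_0\sum_iv_i^2/2\hbar\gamma^2$. Thus $-8b_0\le b\le16b_0$ for any size and shape of sample. It follows that $\|B\|/2\le4b_0$. It also follows that $V$ lies between $-8b_0$ and $10b_0$ per flipped spin, so we may take $J=10b_0$.

\emph{Iteration.} Let $\Pi_k$ project on levels up to $k$. We have shown that $\|\Pi_kL\Pi_k\|\le\Lambda_k$, where the term $2r_{k-1}$ in Eq.~\eqref{eq:rk} accounts for moves among these levels. We have also shown that $(1-\Pi_k)L\Pi_k$ maps into level $k+1$ with norm at most $r_k$. Let $\mathcal P$ be the spectral projector on $|L|\ge W$, and put $u_k=\|\mathcal P\Pi_k\|$. As in the Davis--Kahan theorem \cite{DK},
\begin{equation}
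Wu_k\le\|\mathcal PL\Pi_k\|\le\Lambda_ku_k+r_ku_{k+1}.
\end{equation}
Hence $u_k\le r_ku_{k+1}/(W-\Lambda_k)$ for $k<m$. Since $u_m\le1$ and the weight in the wings is $\|\mathcal P\Psi\|^2\le u_0^2$, Eq.~\eqref{eq:tail} follows.

\subsection{Magnetometer Noise}

The zero-point field of the coils is $(\mu_0\hbar\omega_0qn/2N)^{1/2}$. Multiplying it by $\gamma/2$ gives the single-spin coupling $g_1=g/\sqrt N$. In the rotating-wave approximation the two crystals feel $\hbar[(g_1\alpha\pm f)S^-+\text{h.c.}]$, where $\langle|f|^2\rangle=\Omega^2/4$. By Eq.~\eqref{eq:corr} their responses are
\begin{equation}
S^+_\pm=\pm\,pNw_\pm G_\pm\,(g_1\alpha\pm f)+\xi_\pm ,
\end{equation}
where $\xi_\pm$ has spectrum $\pi Nw_\pm\rho_\pm$. The circuit obeys
\begin{equation}
\left(x-x_c+\tfrac i2\kappa\right)\alpha=g_1\,(S^+_++S^+_-)+\xi_c+\xi_\text{ba},
\end{equation}
and its Johnson noise $\xi_c$ has spectrum $\kappa(n_T+\frac12)$. Eliminating the spins gives Eq.~\eqref{eq:circuit}.

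The amplifier records $\alpha+\xi_\text{imp}$. We use the standard model of a phase-insensitive amplifier \cite{Clerk}, with uncorrelated back-action $\xi_\text{ba}$ and imprecision $\xi_\text{imp}$ of spectra $\Na\kappa_m/4$ and $\Na/\kappa_m$. Referred to $f$, the total noise spectrum is $\Gamma/(p^2N)$, with $\Gamma$ as in Eq.~\eqref{eq:Gamma}.

\emph{Stability.} Let $\Xi$ be the right side of Eq.~\eqref{eq:circuit}, and feed the record back through a causal filter $-K(x)$. Then $(D+K)\alpha=\Xi-K\xi_\text{imp}$, and the record is $(\Xi+D\xi_\text{imp})/(D+K)$. Signal and noise are rescaled together, so $\Gamma$ is unchanged. Choose $K=i\kappa_f/2-g_f^2/(x+i\Gamma_f)$, with positive constants such that
\begin{equation}
\frac{\kappa_f}2+\frac{g_f^2\,\Gamma_f}{y^2+\Gamma_f^2}-\pi pg^2w_-\rho_-(y)\ge0\quad\text{for all real }y .
\end{equation}
This is possible for any bounded $\rho_-$, as we assume for a macroscopic, inhomogeneously broadened sample. In the upper half plane, $\text{Im}(D+K)$ is the Poisson integral of this expression plus $\text{Im}\,x+\kappa/2-pg^2w_+\text{Im}\,G_+$. The sum is positive, so there is no growing mode.

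\emph{Limits for one crystal.} Set $w_-=0$ and $\Na\ge1$. Since $\text{Im}\,D=\kappa/2+p\pi g^2\rho$, the numerator of Eq.~\eqref{eq:Gamma} is at least $|D+i\kappa_m/2|^2/\kappa_m$. Define $D_c=x-x_c+i(\kappa+\kappa_m)/2$ and $\tilde G=(1/G-pg^2/D_c)^{-1}$. Using $\text{Im}(1/G)\ge0$,
\begin{equation}
-\text{Im}\,\tilde G\ge\frac{p\,g^2\kappa_m\,|G|^2}{2\,|D+i\kappa_m/2|^2}\ge\frac p{2\Gamma}.
\end{equation}
The function $\tilde G$ is analytic in the upper half plane, has negative imaginary part there, and tends to $1/x$. The integral of $-\text{Im}\,\tilde G$ is therefore at most $\pi$. For any lineshape we obtain
\begin{equation}
\label{eq:sum}
\int\frac{dx}{\Gamma}\le\frac{2\pi}p ,
\end{equation}
the analog for spins of the known limits on passive haloscopes \cite{Bode}.

For a Lorentzian line the spin term of $\Gamma$ equals $1/T_2$. The amplifier term is at least $|D|/(g^2|G|^2)\ge p/T_2$. Combining $\Gamma\ge(1+p)/T_2$ with Eq.~\eqref{eq:sum} gives Eq.~\eqref{eq:limA}. Dropping the amplifier term leaves $\Gamma\ge1/T_2+\kappa(n_T+\frac12)x^2/g^2$, and integration gives Eq.~\eqref{eq:limB}.

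\subsection{Sensitivity Scaling with Averaging Time}

A shot of duration $t$, long compared with $\tau_a$ and $1/\delta$, contains $t\,d\omega/2\pi$ independent Fourier components in a band $d\omega$. The noise power in each has mean and standard deviation $\Gamma/(p^2N)$. A weak axion signal adds its spectrum $S_f$ to the mean. With optimal weights,
\begin{equation}
\text{SNR}^2=t\int\frac{d\omega}{2\pi}\left[\frac{p^2N\,S_f(\omega)}{\Gamma(\omega-\omega_0)}\right]^2 .
\end{equation}
Summing over finely spaced shots replaces $t$ by $(t_\text{tot}/\omega_a)\int d\omega_0$. This gives Eq.~\eqref{eq:snr} for any ratio of axion linewidth to detector bandwidth, with $\tau_a$ defined by $\int S_f^2\,d\omega/2\pi=(\Omega^2/4)^2\tau_a$. The standard halo model gives $\tau_a\approx4\times10^6/\omega_a$ \cite{Foster}.

It remains to bound $\FF$ for the compensated experiment. We consider two cases.

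1) Full polarization. Both lines lie in $[-W,W]$ and have zero mean. Let $d\mu=pg^2(w_+\rho_+-w_-\rho_-)\,dy$. The slope condition in Eq.~\eqref{eq:tune} reads
\begin{equation}
\label{eq:slope}
\int\frac{d\mu(y)}{(\Delta-y)^2}=-1 .
\end{equation}
The left side is positive at $w_+=1$. At $w_-=1$ it is at most $-pg^2/\Delta^2\le-1$, by Jensen's inequality. A solution therefore exists, and $x_c$ is then chosen to make $\text{Re}\,D(\Delta)$ vanish.

Put $z=x-\Delta$ and use the identity
\begin{equation}
\frac1{x-y}=\frac1{\Delta-y}-\frac z{(\Delta-y)^2}+\frac{z^2}{x(\Delta-y)^2}+z^2y\,\psi(y),\qquad
\psi(y)=\frac1{x(\Delta-y)^2(x-y)} .
\end{equation}
With Eq.~\eqref{eq:slope} and $\int y\,d\mu=0$, it gives exactly
\begin{equation}
\text{Re}\,D=\frac{z^2}x-z^2\int y^2\,\frac{\psi(y)-\psi(0)}y\,d\mu(y).
\end{equation}
The function $\psi$ is positive, increasing and convex on $[-W,W]$, so the difference quotient lies between 0 and $\psi(W)/W$. The integral is thus a difference of two nonnegative numbers, each at most $pg^2\sigma^2\psi(W)/W$. Hence $|\text{Re}\,D|\le\beta z^2$ for $|z|\le\delta$.

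In this window $\bar\rho=0$ and $\text{Im}\,D=\kappa/2$. Jensen's inequality gives $\bar G\ge1/(\Delta+\delta)$. The rms of $|D|$ over the window is at most $D_0=\kappa/2+\beta\delta^2/\sqrt5$. With $\kappa_m=2D_0$, the mean of $\Gamma$ over the window satisfies
\begin{equation}
\label{eq:mean}
\langle\Gamma\rangle\le\frac{(\Delta+\delta)^2}{g^2}\left(\NN+\frac{\Na\beta\delta^2}{\sqrt5}\right).
\end{equation}
For any set of frequencies $\mathcal Y$ of length $|\mathcal Y|$, H\"older's inequality gives
\begin{equation}
\label{eq:holder}
\FF\ge|\mathcal Y|^3\Big/\Big(\int_{\mathcal Y}\Gamma\,dx\Big)^2 .
\end{equation}
Taking the whole window proves Eq.~\eqref{eq:main}.

We also have $\int dx/\Gamma\ge2\delta/\langle\Gamma\rangle$. At 10 MHz this exceeds the right side of Eq.~\eqref{eq:sum} by factors of at least 12 and 58 for our two circuits. No uninverted sample in this circuit, whatever its lineshape, can therefore have the same noise level over the same band.

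2) Partial polarization. Split each line into a core, $|y|<W$, and wings of weight at most $\zeta$. Center and tune the cores as in case 1. Their contribution to $D$ obeys the same bound, and their contribution to $\bar G$ is at least $(1-\zeta)/(\Delta+\delta)$.

Equation~\eqref{eq:tail} limits only the total weight of the wings, which could contain narrow peaks. We control these with a standard weak-type estimate. Let $T(x)=\int d\nu(y)/(x-y+i0)$, where $\nu\ge0$ has total weight $\nu_0$, and let $\lambda>0$. The function $\tilde T=(1/T+i/\lambda)^{-1}$ is bounded and analytic in the upper half plane, has negative imaginary part there, and tends to $\nu_0/x$. Hence $-\int\text{Im}\,\tilde T\,dx=\pi\nu_0$. With $u=\lambda/T$, for which $\text{Im}\,u\ge0$,
\begin{equation}
-\text{Im}\,\tilde T=\lambda\,\frac{1+\text{Im}\,u}{1+2\,\text{Im}\,u+|u|^2}\ge\frac\lambda2\qquad\text{wherever }|T|\ge\lambda .
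\end{equation}
The set where $|T|\ge\lambda$ thus has length at most $2\pi\nu_0/\lambda$.

Apply this to the wing parts of $g^2w_+G_+$ and $g^2w_-G_-$. Both are smaller than $\lambda$ in modulus, except on a fraction of the window no larger than $\eta=\pi g^2\zeta/(\lambda\delta)$. On the rest of the window, $\pi g^2\bar\rho\le2\lambda$, and the wings change $D$ and $g^2\bar G$ by at most $2\lambda$ each. Take $\kappa_m=2(D_0+2\lambda)$, and apply Eq.~\eqref{eq:holder} to this set, extending the integral of the upper bound on $\Gamma$ to the whole window. The result is
\begin{equation}
\label{eq:general}
\FF\ge2\delta\,(1-\eta)^3\,g^4\,
\frac{\left[(1-\zeta)/(\Delta+\delta)-2\lambda/g^2\right]^4}
{\left[\NN+2(1+\Na)\lambda+\Na\beta\delta^2/\sqrt5\right]^2},
\end{equation}
valid when $\eta<1$ and the bracket in the numerator is positive.

The values quoted in the text use $g^2=1.72\times10^{10}\,\text{s}^{-2}$, $\NN=67\ps$, $\sigma=1000\ps$ and $\lambda=1\ps$. For $p=0.99$ we take $m=3$ and $(W,\Delta,\delta)=(32,\,38,\,0.6)\times10^3\ps$. Then $\zeta\le5\times10^{-10}$, $\beta=1.0\times10^{-4}$ s, and $\FF\ge18$ s. For $p=0.9$ we take $m=4$ and $(W,\Delta,\delta)=(52,\,59,\,1)\times10^3\ps$. Then $\zeta\le8\times10^{-10}$, $\beta=3.5\times10^{-5}$ s, and $\FF\ge5$ s.

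\begin{thebibliography}{99}
\bibitem{GR} P. W. Graham and S. Rajendran, Phys. Rev. D {\bf 88}, 035023 (2013).
\bibitem{CASPEr} D. Budker, P. W. Graham, M. Ledbetter, S. Rajendran and A. O. Sushkov, Phys. Rev. X {\bf 4}, 021030 (2014), arXiv:1306.6089.
\bibitem{Review} I. M. Bloch {\it et al.}, arXiv:2609.20500.
\bibitem{Aybas} D. Aybas {\it et al.}, Phys. Rev. Lett. {\bf 126}, 141802 (2021).
\bibitem{Winter} A. J. Winter {\it et al.}, arXiv:2609.07908.
\bibitem{Limits} D. Aybas {\it et al.}, Quantum Sci. Technol. {\bf 6}, 034007 (2021), arXiv:2103.06284.
\bibitem{Dror} J. A. Dror, S. Gori, J. M. Leedom and N. L. Rodd, Phys. Rev. Lett. {\bf 130}, 181801 (2023), arXiv:2210.06481.
\bibitem{Scan} Y. Zhang {\it et al.}, Ann. Phys. (Berlin) {\bf 536}, 2300223 (2024); D. Aybas {\it et al.}, arXiv:2602.06726.
\bibitem{Boyers} E. Boyers, G. Goldstein and A. O. Sushkov, arXiv:2502.14103.
\bibitem{Galanis} M. Galanis, O. Hosten, A. Arvanitaki and S. Dimopoulos, arXiv:2508.20520.
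\bibitem{Protect} Z. Kurucz, J. H. Wesenberg and K. M{\o}lmer, arXiv:1101.4828; I. Diniz {\it et al.}, Phys. Rev. A {\bf 84}, 063810 (2011); S. Putz {\it et al.}, arXiv:1404.4169.
\bibitem{NonMarkov} A. W. Chin, S. F. Huelga and M. B. Plenio, Phys. Rev. Lett. {\bf 109}, 233601 (2012); D. F. Jackson Kimball, A. O. Sushkov and D. Budker, Phys. Rev. Lett. {\bf 116}, 190801 (2016).
\bibitem{Dong} J. Dong {\it et al.}, arXiv:2610.27731.
\bibitem{Negative} M. Tsang and C. M. Caves, Phys. Rev. X {\bf 2}, 031016 (2012); C. B. M{\o}ller {\it et al.}, Nature {\bf 547}, 191 (2017).
\bibitem{Wasilewski} W. Wasilewski {\it et al.}, Phys. Rev. Lett. {\bf 104}, 133601 (2010).
\bibitem{PT} X. Li {\it et al.}, arXiv:2012.00836; Y. Chen, M. Jiang, Y. Ma, J. Shu and Y. Yang, arXiv:2103.12085; K. Wurtz {\it et al.}, arXiv:2107.04147.
\bibitem{Tails} D. A. Abanin, W. De Roeck and F. Huveneers, Phys. Rev. Lett. {\bf 115}, 256803 (2015); D. E. Parker {\it et al.}, Phys. Rev. X {\bf 9}, 041017 (2019). For the grading of operators by size, which our levels adapt, see A. Lucas, J. Math. Phys. {\bf 61}, 081901 (2020).
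\bibitem{VanVleck} J. H. Van Vleck, Phys. Rev. {\bf 74}, 1168 (1948).
\bibitem{GUT} L. Brouwer {\it et al.}, Phys. Rev. D {\bf 106}, 112003 (2022).
\bibitem{Onsager} L. Onsager, J. Phys. Chem. {\bf 43}, 189 (1939).
\bibitem{DK} C. Davis and W. M. Kahan, SIAM J. Numer. Anal. {\bf 7}, 1 (1970).
\bibitem{Clerk} A. A. Clerk {\it et al.}, Rev. Mod. Phys. {\bf 82}, 1155 (2010).
\bibitem{Bode} S. Chaudhuri, K. Irwin, P. W. Graham and J. Mardon, arXiv:1803.01627; R. Lasenby, Phys. Rev. D {\bf 103}, 075007 (2021).
\bibitem{Foster} J. W. Foster, N. L. Rodd and B. R. Safdi, Phys. Rev. D {\bf 97}, 123006 (2018).
\end{thebibliography}

\end{document}
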